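\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Resolving symplectic $4$-orbifolds by cutting at points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every symplectic $4$-orbifold, compact or not, has a
symplectic resolution. It consists of symplectic cuts at points followed by a
change of polar coordinates, and needs neither algebraic geometry nor gluing
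estimates.
\end{abstract}

\maketitle

\section{Introduction}

Locally, an orbifold is the quotient of a Euclidean ball by a finite group.
Such spaces arise in symplectic geometry as finite quotients and as reduced
spaces. A question going back to Gromov \cite{G} asks whether their
singularities can be removed without changing the symplectic form far from them.

Isolated singularities were resolved by McCarthy and Wolfson \cite{MW} in
dimension $4$, and by Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM} in every
dimension, the latter by means of algebraic resolution of singularities.
Niederkr\"uger and Pasquotto \cite{NP} resolved the reduced spaces of
Hamiltonian circle actions, using the cuts of Lerman \cite{L} and the weighted
blow-ups of Godinho \cite{God}. Mu\~noz and Rojo \cite{MR} treated isotropy sets
made of disjoint submanifolds with constant isotropy, and Lindsay and Panov
\cite[\S5.3]{LP} treated $4$-orbifolds with cyclic isotropy groups.

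Arbitrary symplectic $4$-orbifolds were first resolved by Chen \cite{C}, and a
second proof is due to Mart\'in-Merch\'an and Rojo \cite{MMR}. Both proofs first
remove the isotropy surfaces, and then apply \cite{CFM} to the isolated
singularities that are left. Their hard part is to extend the new smooth
structure and the new symplectic form across the special points of the surfaces,
such as their crossings. In \cite{MMR} this takes an interpolation of K\"ahler
potentials, Chevalley's theorem on reflection groups, the Riemann extension
theorem and a gluing lemma for tame forms.

In this paper we proceed in the opposite order, and the extension problem does
not arise. We deal first with the special points, which we call vertices, and
leave the surfaces alone. One cut along the Hopf circles makes all the isotropy
groups over a vertex cyclic. Further cuts then run Euclid's algorithm until no
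vertex remains. At that stage the isotropy set is a smooth surface. It
disappears under a change of polar coordinates in the normal direction, which
does not alter the symplectic form at all. We obtain:

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a symplectic $4$-orbifold and let $W$ be an open
neighbourhood of its isotropy set $\Sigma$. There are a symplectic manifold
$(\tilde X,\tilde\omega)$ and a smooth, proper, surjective map
$\pi\colon\tilde X\to X$ which is a diffeomorphism over $X-\Sigma$ and a
symplectomorphism over an open set containing $X-W$.
\end{theorem}

If $X$ is compact then so is $\tilde X$, and this is the main theorem of
\cite{MMR}. That paper also allows $X$ to be non-compact if every isotropy
surface has compact closure. Here no compactness is assumed. The proof uses only
the equivariant Darboux theorem, reduction by a one-dimensional group, and
Moser's argument.

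The individual operations are not new. For an isolated cyclic singularity, our
cuts and their termination are exactly those of \cite[\S1.1]{NP}; see also
\cite[\S4.5]{E}. Blowing up the origin to reduce a quotient surface singularity
to cyclic ones is classical in complex geometry (cf.\ \cite{B}). The change of
polar coordinates appears in \cite[Remark 1.2]{C} and, in the reverse direction,
in \cite[Proposition 2.3]{LeB}. What we add is the observation that the cuts
work unchanged at points lying on isotropy surfaces, whatever the isotropy
group, and that they eliminate all such points. The price is that our resolution
need not be minimal. Unlike the constructions of \cite{C,MMR}, it may blow up
points at which $X$ is already a topological manifold.

Section \ref{sec:orb} fixes conventions and states the standard results that we
use. Section \ref{sec:four} describes the isotropy set and the neighbourhood of
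an isotropy surface. Theorem \ref{thm:main} is proved in Section \ref{sec:res},
and Section \ref{sec:ex} carries out the procedure on some examples.

\section{Symplectic orbifolds}\label{sec:orb}

\subsection{Orbifolds}

As in \cite{MMR}, orbifolds are Hausdorff and second countable, hence
metrizable, and the finite group of each chart acts effectively. We write $\G_x$
for the isotropy group of a point $x$, and $\Sigma=\{x : \G_x\ne\{1\}\}$ for the
\emph{isotropy set}. Functions and tensors are given in the charts by invariant
smooth functions and tensors that agree under the changes of charts.

A continuous map between orbifolds is \emph{smooth} if near each point it lifts
to a smooth map between charts. Smooth maps can be composed, and they pull back
orbifold functions to orbifold functions. A \emph{diffeomorphism} is a
homeomorphism that lifts locally to equivariant diffeomorphisms of charts.

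\subsection{Symplectic orbifolds}

A symplectic orbifold is an orbifold with a closed non-degenerate $2$-form. Let
$\omega_0=\frac{\ii}{2}\sum dz_j\wedge d\bar z_j$ be the standard form on
$\CC^n$. The first result that we need is the equivariant Darboux theorem; see
for instance \cite[Proposition 10]{MR}.

\begin{proposition}\label{prop:darboux}
Every point $x$ of a symplectic $2n$-orbifold is the centre of a \emph{Darboux
chart}: a ball about $0\in\CC^n$ on which the form is $\omega_0$ and on which
$\G_x$ acts as a subgroup of $\U(n)$.
\end{proposition}

The second is reduction at a regular level \cite{W2}.

\begin{proposition}\label{prop:reduction}
Let a compact one-dimensional Lie group $G$ act on a symplectic manifold
$(Z,\Omega)$, preserving $\Omega$ and a Hamiltonian $\mu$ for its identity
component. Let $M$ be an invariant open subset of a regular level of $\mu$, and
suppose that $G$ acts freely on a dense subset of $M$. Then $M/G$ is a
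symplectic orbifold. A chart at $[x]$ is given by any small disc $D\subset M$
through $x$, transverse to the orbit and invariant under the stabilizer $G_x$,
with the group $G_x$ and the form $\Omega|_D$.
\end{proposition}

Indeed, $\Omega|_M$ is closed and invariant, and its kernel is spanned by the
nowhere vanishing Hamiltonian field of $\mu$. So the stabilizers are finite, and
the slice theorem provides the charts.

We build the resolution out of maps of the following kind.

\begin{definition}
Let $W$ be an open subset of a symplectic orbifold $X$. A \emph{modification
supported in $W$} is a smooth, proper, surjective map $\pi\colon X'\to X$ from
a symplectic orbifold, which is a diffeomorphism over $X-\Sigma$ and a
symplectomorphism over $X-C$, for some closed subset $C$ of $X$ contained in $W$.
\end{definition}

The isotropy set of $X'$ then lies in $\pi^{-1}(\Sigma)$. If
$\pi'\colon X''\to X'$ is a modification supported in $\pi^{-1}(W)$, with closed
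set $C'$, then $\pi\circ\pi'$ is a modification supported in $W$, with closed
set $C\cup\pi(C')$. Theorem \ref{thm:main} asks for a modification supported in
$W$ whose domain has empty isotropy set.

\section{Symplectic orbifolds in dimension $4$}\label{sec:four}

From now on $(X,\omega)$ has dimension $4$.

\subsection{The isotropy set in dimension $4$}

\begin{definition}
A point $x\in X$ is a \emph{vertex} if, in a Darboux chart centred at $x$, the
group $\G_x$ fixes no non-zero vector. A point has \emph{type $(n,q)$}, where
$0\le q<n$, if it is the centre of a Darboux chart with group
$$
\{\diag(\zeta,\zeta^q) : \zeta^n=1\}.
$$
\end{definition}

We stress that $n$ and $q$ need not be coprime. A point of type $(n,q)$ is a
vertex if and only if $q\neq 0$.

\begin{lemma}\label{lem:isotropy}
\leavevmode
\begin{enumerate}
\item The vertices form a closed discrete subset of $X$.
\item If $\G_x$ acts diagonally in a Darboux chart centred at $x$, and
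faithfully on the first coordinate, then $x$ has type $(|\G_x|,q)$ for some $q$.
\item If $X$ has no vertices, then $\Sigma$ is a properly embedded symplectic
surface. Each of its points has a Darboux chart in which $\Sigma=\{w=0\}$ and
the group is $\ZZ_m$, acting by $(z,w)\mapsto(z,\zeta w)$ with $\zeta^m=1$. The
integer $m\ge2$ is locally constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In a Darboux chart, the isotropy group at a point $v\ne0$ is the stabilizer of
$v$, which fixes the line $\CC v$. So only the centre can be a vertex, and (1)
follows. In (2), the first coordinate identifies $\G_x$ with a group of roots of
unity, and every character of this group is of the form $\zeta\mapsto\zeta^q$.
In (3), the group $\G_x<\U(2)$ of a point of $\Sigma$ fixes a complex line
pointwise. Hence it acts faithfully, by roots of unity, on the orthogonal line.
\end{proof}

\subsection{Tubular neighbourhood of isotropy surfaces}

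Let $(S,\omega_S)$ be a symplectic surface and $L\to S$ a Hermitian line bundle
with a unitary connection. In a unitary trivialization over a disc
$S_\alpha\subset S$, with fibre coordinate $u$, the connection form on $L-S$ is
$d\arg u+\nu_\alpha$, where $\nu_\alpha\in\Omega^1(S_\alpha)$. Omitting
pull-backs from $S$, we get a global closed form
\begin{equation}\label{eq:u}
\omega_L=\omega_S+d\bigl(\tfrac12|u|^2(d\arg u+\nu_\alpha)\bigr).
\end{equation}
It is smooth on $L$, because $|u|^2\,d\arg u=\operatorname{Im}(\bar u\,du)$, and
at the points of $S$ it equals $\omega_S+\frac{\ii}{2}du\wedge d\bar u$.

Given a locally constant integer $m\geq2$ on $S$, introduce the coordinate $w$ by
\begin{equation}\label{eq:polar}
|u|^2=\tfrac1m|w|^2,\qquad \arg u=m\arg w .
\end{equation}
The maps $(z,w)\mapsto(z,u)$, for $z\in S_\alpha$, are orbifold charts with
group $\ZZ_m$ on the topological space $L$. They are compatible, because a
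transition function $u\mapsto A(z)u$ lifts locally to $w\mapsto A(z)^{1/m}w$. We
call the resulting orbifold $L_m$. Away from $S$ it has the same smooth
structure as $L$. Substituting \eqref{eq:polar} in \eqref{eq:u} gives
\begin{equation}\label{eq:w}
\omega_L=\omega_S+d\bigl(\tfrac12|w|^2(d\arg w+\tfrac1m\nu_\alpha)\bigr).
\end{equation}
So the same form $\omega_L$ is also smooth on $L_m$, where at the points of $S$
it equals $\omega_S+\frac{\ii}{2}dw\wedge d\bar w$.

The next statement is Weinstein's neighbourhood theorem \cite{W1}, whose usual
proof carries over to orbifolds (cf.\ \cite{MR}).

\begin{proposition}\label{prop:tubular}
Suppose that $X$ has no vertices. Put $S=\Sigma$ and $\omega_S=\omega|_S$, and
let $m$ be the order of the isotropy group along $S$. Then for some $L\to S$ as
above, a neighbourhood of $S$ in $(X,\omega)$ is symplectomorphic to a
neighbourhood of $S$ in $(L_m,\omega_L)$, by a map which is the identity on $S$.
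\end{proposition}

\begin{proof}
Fix an orbifold Riemannian metric $g$. In a chart as in Lemma
\ref{lem:isotropy}(3), the plane $T_zS$ has a unique $\ZZ_m$-invariant
complement $N_z$, which is therefore orthogonal to it for both $g$ and $\omega$.
The conformal class of $g$ and the area form $\omega$ make $N_z$ a Hermitian
line. In local unitary frames the changes of charts act on these lines by
functions $A(z)\in\U(1)$, determined up to $m$-th roots of unity. The functions
$A^m$ define a Hermitian line bundle $L$, and the normal orbibundle of $S$ is
$L_m$. Choose any unitary connection on $L$.

The normal exponential map of $g$ commutes with the local groups and with the
changes of charts. It is the identity on $S$ and a local diffeomorphism along
$S$. As for manifolds, it therefore identifies a neighbourhood of $S$ in $L_m$
with a neighbourhood of $S$ in $X$, and we take the former to be fibrewise
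star-shaped. By \eqref{eq:w}, $\omega$ and $\omega_L$ now agree on the whole
tangent space at each point of $S$.

Let $h_s(z,w)=(z,sw)$ and let $R$ be the radial vector field of the fibres. The
$1$-form
$$
\beta=\int_0^1 s^{-1}h_s^*\,\iota_R(\omega-\omega_L)\,ds
$$
vanishes at the points of $S$ and satisfies $d\beta=\omega-\omega_L$. Near $S$
the forms $\omega_s=\omega_L+s\,d\beta$, $0\le s\le1$, are non-degenerate, so
$\iota_{v_s}\omega_s=-\beta$ defines vector fields $v_s$. These vanish on $S$,
so their flow $\varphi_s$ exists up to time $1$ on a neighbourhood of $S$.
Cartan's formula gives $\frac{d}{ds}\varphi_s^*\omega_s=0$, that is,
$\varphi_1^*\omega=\omega_L$. Since $h_s$ and $R$ are preserved by the local
groups and the changes of charts, so are $\beta$, $v_s$ and $\varphi_s$. Thus
$\varphi_1$ is an orbifold symplectomorphism.
\end{proof}

\section{Resolution}\label{sec:res}

We first remove the vertices and then the surface that remains. To write down
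smooth maps we fix a smooth non-decreasing function
$\chi\colon[0,\infty)\to[0,1]$ which vanishes exactly on $[0,\frac12]$ and
equals $1$ on $[1,\infty)$.

\subsection{Cutting at a vertex}

\begin{lemma}\label{lem:cut}
Let $p$ be a vertex and $W$ an open neighbourhood of $p$. There are a
modification $\pi\colon X'\to X$ supported in $W$ and a compact set
$E\subset\pi^{-1}(p)$ such that:
\begin{enumerate}
\item $X'-E$ is symplectomorphic to the complement in $X$ of a closed
neighbourhood of $p$ containing no other vertex;
\item every vertex of $X'$ on $E$ has a type.
\end{enumerate}
If $p$ has type $(n,q)$, we can arrange that $E$ contains at most one vertex,
and that its isotropy group has order $q<n$.
\end{lemma}

\begin{proof}
Take a Darboux chart centred at $p$ whose image lies in $W$, and let $\G<\U(2)$
be its group. We treat two cases at once.
\begin{itemize}
\item[(A)] $\G$ is arbitrary, and we put $q=1$.
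\item[(B)] $\G=\{\diag(\zeta,\zeta^q):\zeta^n=1\}$ with $1\le q<n$.
\end{itemize}
In both cases $\G$ preserves the function $H(z)=|z_1|^2+q|z_2|^2$ and commutes
with the circle $T$ of matrices $\tau(t)=\diag(t,t^q)$, $t\in\U(1)$. Put
$G=\G T<\U(2)$ and $m=|\G\cap T|$. The formula
$$
\kappa(\gamma\,\tau(t))=t^{-m},\qquad \gamma\in\G,\ t\in\U(1),
$$
defines a surjective homomorphism $\kappa\colon G\to\U(1)$ with kernel $\G$.

\smallskip
\emph{The orbifold $X'$.} Choose $\e>0$ so that $\{H\le3\e\}$ lies in the chart.
Let $G$ act on $(\CC^2\times\CC,\omega_0)$ by $g(z,u)=(gz,\kappa(g)u)$, and set
$$
M=\{(z,u) : H(z)-m|u|^2=\e,\ H(z)<3\e\}.
$$
Up to a constant factor, $H(z)-m|u|^2$ is a Hamiltonian for $T$. The value $\e$
is regular, since $z\ne0$ on that level. The action is free where $u\neq0$ and
$z$ has trivial stabilizer in $\G$. By Proposition \ref{prop:reduction},
$Y=M/G$ is a symplectic orbifold. Let $E\subset Y$ be the compact set $\{u=0\}$.

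Each $G$-orbit with $u\neq0$ meets the transversal $\{u\in\RR_{>0}\}$ in exactly
one $\G$-orbit, and $du\wedge d\bar u$ vanishes on this transversal. Hence
$$
\{\e<H<3\e\}/\G\longrightarrow Y-E,\qquad
[z]\longmapsto\bigl[z,\sqrt{(H(z)-\e)/m}\,\bigr],
$$
is a symplectomorphism. We use it to glue $Y$ to $X-(\{H\le\e\}/\G)$, and call
the result $X'$. As a space, $X'$ is obtained from $X$ by deleting
$\{H<\e\}/\G$ and collapsing the $T$-orbits in the boundary, so it is Hausdorff.
Thus $X'$ is a symplectic orbifold, and (1) holds.

\smallskip
\emph{The points of $E$.} Let $[z,0]\in E$. Its isotropy group $K$ is the
stabilizer of $z$ in $G$. We may assume that $z=(0,r)$ with $r>0$. In case (A)
this is achieved by a unitary change of coordinates, which preserves $H$ and
$T$. In case (B) we have $G=T$ and $m=n$, so $K$ is trivial unless $z_1=0$, and
the points with $z_1=0$ form the single orbit of $(0,\sqrt{\e/q})$.

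Being unitary and fixing $(0,r)$, the elements of $K$ have the form
$\diag(\zeta,1)$. So $M\cap\{z_2\in\RR_{>0}\}$ is $K$-invariant, and it is
transverse to the orbit of $(z,0)$. On it, $(z_1,u)$ are coordinates and
$dz_2\wedge d\bar z_2=0$. They therefore give a Darboux chart centred at
$[z,0]$, in which $g=\diag(\zeta,1)\in K$ acts by
\begin{equation}\label{eq:slice}
(z_1,u)\longmapsto(\zeta z_1,\kappa(g)u).
\end{equation}
This action is diagonal, and faithful on the first coordinate. By Lemma
\ref{lem:isotropy}(2) the point has a type, which proves (2). In case (B) the
only point of $E$ that can have isotropy has $K=\{\tau(t):t^q=1\}$, of order
$q$. This proves the last assertion.

\smallskip
\emph{The map $\pi$.} Put $\pi(E)=p$. On $X'-E\subset X$ put
\begin{equation}\label{eq:pi1}
\pi[z]=\bigl[\chi(H(z)/\e-1)\,z\bigr]\qquad\text{for } \e<H(z)<3\e,
\end{equation}
and let $\pi$ be the identity elsewhere. This map is constant near $E$, and off
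$E$ it is induced by smooth equivariant maps, so it is smooth. On the ray
through a point $y$ with $H(y)=\e$ it is given by
$sy\mapsto s\chi(s^2-1)y$. The function $s\chi(s^2-1)$ has positive derivative
wherever it is positive, so $\pi$ is a diffeomorphism over $X-\{p\}$. Finally,
$\pi$ is the identity over the complement of the compact set $\{H\le2\e\}/\G$,
whose preimage is compact. Hence $\pi$ is a modification supported in $W$.
\end{proof}

\subsection{Removing the vertices}

\begin{proposition}\label{prop:vertices}
Let $W$ be an open set containing the vertices of $X$. There is a modification
$X'\to X$ supported in $W$ such that $X'$ has no vertices.
\end{proposition}

\begin{proof}
Suppose first that there are finitely many vertices, and apply Lemma
\ref{lem:cut} to each of them. The new vertices lie on the compact sets $E$, so
they lie over $W$ and, by Lemma \ref{lem:isotropy}(1), are finite in number.
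Each of them has a type. By the last assertion of Lemma \ref{lem:cut}, we can
now remove any vertex at the cost of creating at most one new vertex, which lies
over it, has a type, and has an isotropy group of smaller order. After finitely
many such steps no vertex is left.

In general, by Lemma \ref{lem:isotropy}(1) the vertices $p$ have pairwise
disjoint open neighbourhoods $V_p\subset W$ that form a locally finite family.
Apply the previous case to each orbifold $V_p$, with support in a relatively
compact neighbourhood of $p$ in $V_p$. These modifications, together with the
identity on the rest of $X$, form the required one.
\end{proof}

\subsection{Removing the surface}

\begin{proposition}\label{prop:surface}
Suppose that $X$ has no vertices, and let $W$ be an open neighbourhood of
$\Sigma$. There is a modification $\tilde X\to X$ supported in $W$ such that
$\tilde X$ is a manifold.
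\end{proposition}

\begin{proof}
By Proposition \ref{prop:tubular} we may identify an open neighbourhood
$N\subset W$ of $S=\Sigma$ with an open subset of $(L_m,\omega_L)$. Let
$\tilde X$ be the topological space $X$, with its given smooth structure on
$X-S$ and with the smooth structure of $L$ on $N$. The two agree on $N-S$, so
$\tilde X$ is a manifold. The forms $\omega$ on $X-S$ and $\omega_L$ on $N$ also
agree on $N-S$, and they define a smooth closed form $\tilde\omega$ on
$\tilde X$. It is non-degenerate off $S$, where it equals $\omega$, and along
$S$ by \eqref{eq:u}.

The identity $\tilde X\to X$ is not smooth along $S$, so we correct it. Choose a
smooth function $\rho\colon S\to(0,\infty)$ so small that $C=\{|w|\le\rho(z)\}$
lies in a neighbourhood of $S$ whose closure in $X$ is contained in $N$. Then
$C$ is closed in $X$. Let $\pi\colon\tilde X\to X$ be the identity outside $C$,
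and on $C$ put
\begin{equation}\label{eq:pi2}
\pi[z,w]=\bigl[z,\chi(|w|^2/\rho(z)^2)\,w\bigr].
\end{equation}
Near $S$ this is the bundle projection, which has the smooth lift
$(z,u)\mapsto(z,0)$. Away from $S$ the smooth structures agree and $\pi$ is
induced by smooth equivariant maps. So $\pi$ is smooth. It maps each closed
fibre disc of $C$ onto itself, so it is proper and surjective. Looking at rays
as in Lemma \ref{lem:cut}, we see that it is a diffeomorphism over $X-S$. Over
$X-C$ it is a symplectomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:vertices} gives a modification $\pi_1\colon X'\to X$
supported in $W$ such that $X'$ has no vertices. The isotropy set of $X'$ lies
in $\pi_1^{-1}(\Sigma)\subset\pi_1^{-1}(W)$. So Proposition \ref{prop:surface}
gives a modification $\pi_2\colon\tilde X\to X'$ supported in $\pi_1^{-1}(W)$
with $\tilde X$ a manifold. Take $\pi=\pi_1\circ\pi_2$.
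\end{proof}

\begin{remark}
Our $\pi$ has smooth local lifts, but $\pi^{-1}(\Sigma)$ has interior points.
One can instead make $\pi^{-1}(\Sigma)$ nowhere dense, with $\pi$ smooth in the
weaker sense that it pulls back orbifold functions to smooth functions. For
this, take $\chi$ positive on $(0,\infty)$ and vanishing to infinite order at
$0$. Then \eqref{eq:pi1} gives a diffeomorphism $X'-E\to X-\{p\}$ and
\eqref{eq:pi2} gives a homeomorphism, so preimages of nowhere dense sets are
nowhere dense.

Only smoothness along $u=0$ needs a new check. For $u\ne0$ let $t$ be a local
branch of $(u/|u|)^{1/m}$. On $M$ and on $L$ respectively, the two maps are
$$
(z,u)\mapsto\bigl[\chi(m|u|^2/\e)\,\tau(t)z\bigr],\qquad
(z,u)\mapsto\bigl[z,\chi(m|u|^2/\rho(z)^2)\sqrt m\,|u|\,t\bigr].
$$
Each has the form $[a+b]$, where $a=0$ or $a=(z,0)$ is smooth. The derivatives
of $t$ and $|u|$ grow at most like powers of $|u|^{-1}$. So $b$ and all its
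derivatives are $O(|u|^k)$ for every $k$, locally uniformly. If $f$ is an
invariant smooth function on the target chart, the same is true of the
single-valued function $f(a+b)-f(a)$, which therefore extends smoothly by zero
across $u=0$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection*{Cyclic groups}

By \eqref{eq:slice}, a cut as in case (B) replaces a vertex of type $(n,q)$ by a
point of type $(q,q')$, where $q'\equiv-n \pmod q$. The greatest common divisor
$d$ of the pair is preserved, so the process stops at type $(d,0)$. For $d=1$
this is a point without isotropy, and we recover the Hirzebruch--Jung algorithm
as in \cite{NP}. For $d>1$ it is an ordinary point of an isotropy surface. For
instance, $(6,4)\to(4,2)\to(2,0)$.

\subsection*{Crossing surfaces}

Let $\G=\{\diag(\pm1,\pm1)\}$. This is the model at the crossing points in the
mapping torus example of \cite{MMR}. After a cut as in case (A), the only points
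of $E$ with isotropy are the two that come from the coordinate axes. Their
groups $K$ lie in $\G=\ker\kappa$, so both have type $(2,0)$. A single cut thus
separates the two surfaces and leaves no vertex.

\subsection*{Symmetric squares}

A cone point of order $k\geq2$ on a $2$-orbifold gives a vertex of its symmetric
square. The group $\G$ is non-abelian, generated by the matrices
$\diag(\zeta,1)$ with $\zeta^k=1$ and by the exchange of the coordinates. In
case (A) we have $m=k$, and $G/T$ is the dihedral group of order $2k$ acting on
the sphere of lines in $\CC^2$. It has three non-free orbits. The coordinate
axes give a point of $E$ of type $(k,0)$. A line $z_2=\xi z_1$ with $\xi^{2k}=1$
is fixed pointwise by the reflection
$$
\sigma(z_1,z_2)=\xi^{-1}(z_2,\xi^2z_1),
$$
which lies in $G$ and has $\kappa(\sigma)=\xi^k$. So the lines with $\xi^k=1$
give a point of type $(2,0)$, and those with $\xi^k=-1$ give a vertex of type
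$(2,1)$. A second cut removes this vertex.

\end{document}
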